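\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Unirational reductions of $K3$ surfaces]
{On unirational reductions of $K3$ surfaces with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give four equations in the crystalline period that decide whether a supersingular
$K3$ surface with Artin invariant $10$ has an elliptic fibration with $j=0$.
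As a consequence, the supersingular reductions of a $K3$ surface with complex
multiplication are unirational at almost all primes of residue characteristic
$p\equiv 2\bmod 3$, including those where the Artin invariant is $10$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 5$.
A $K3$ surface $X$ over $k$ is \emph{supersingular} if its Picard lattice $S_X$ has rank $22$.
Then $S_X^\vee/S_X\cong(\Z/p\Z)^{2\sigma}$ with $1\le\sigma\le10$,
and $\sigma$ is the \emph{Artin invariant} of $X$~\cite{Artin, RS}.

Unirational $K3$ surfaces are supersingular~\cite{Shioda}.
Artin, Rudakov, Shafarevich and Shioda conjectured the converse.
The best known result is recent.

\begin{theorem}[{Zou~\cite[Theorems A and B]{Zou}}]\label{thm:Zou}
A supersingular $K3$ surface is unirational if $\sigma\le 9$, or if it has an
elliptic fibration whose geometric generic fiber is a supersingular elliptic curve.
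\end{theorem}

Let $Y$ be a $K3$ surface over a number field, with geometric Picard lattice $S_Y$ of rank $r$.
Shimada's embedding theorem~\cite[Theorem 1.1\,(1)]{Shimada} shows that a supersingular
reduction of $Y$ in characteristic prime to $2\operatorname{disc}(S_Y)$ satisfies
\begin{equation}\label{eq:Shimada}
2\sigma\le 22-r .
\end{equation}
The case $r=20$ is treated in~\cite[Section 5.2]{Shimada}.
By Theorem~\ref{thm:Zou}, such a reduction is unirational when $r\ge3$.
For $r=2$, the value $\sigma=10$ can occur at a set of primes of positive density.
Indeed, by Ito~\cite{Ito}, if $Y$ has complex multiplication by a field $E$ of degree $20$,
then $\sigma=10$ for almost all $p$ inert in $E$.
Every CM field of degree $20$ arises in this way (Taelman~\cite{Taelman}).
These are the reductions studied here.
We do not settle the conjecture for a general surface with $\sigma=10$.

\medskip
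For an even lattice $L$ with $pL^\vee\subset L$, we put
$$
V(L):=pL^\vee/pL,\qquad \ang{x,y}:=(x,y)/p \bmod p .
$$
This is a non-degenerate quadratic space over $\F_p$.
Let $\varphi$ denote the map $\mathrm{id}\otimes\mathrm{Frobenius}$ on $V(L)\otimes k$.
For a supersingular $K3$ surface $X$, the kernel of $S_X\otimes k\to H^2_{\rm dR}(X)$
lies in $V(S_X)\otimes k$. Its inverse image under $\varphi$ is the \emph{period} $K_X$.
By Ogus~\cite{Ogus1}, there is a vector $e_0$, unique up to a scalar, such that
the vectors $e_i:=\varphi^i(e_0)$ satisfy
\begin{equation}\label{eq:basis}
K_X=ke_0\oplus\dots\oplus ke_{\sigma-1},\qquad
V(S_X)\otimes k=ke_0\oplus\dots\oplus ke_{2\sigma-1}.
\end{equation}

Suppose that $\sigma=10$, and let $a\in V(S_X)$ be a non-zero isotropic vector.
Since $\ang{e_i,a}=\ang{e_0,a}^{p^i}$, we have $\ang{e_0,a}\ne0$.
We normalize $e_0$ by $\ang{e_0,a}=1$, and put $C_j:=\ang{e_0,e_j}$.
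Consider the equations
\begin{equation}\label{eq:four}
C_j+C_j^{\,p}=C_{j+1}+C_{j-1}^{\,p}\qquad(j=10,12,14,16)
\end{equation}
and the following two conditions on $X$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\;:\;}l}
\Iso(X)&\parbox[t]{10cm}{$X$ has an elliptic fibration whose generic fiber has $j$-invariant $0$.}\\
\Per(X)&\parbox[t]{10cm}{Some non-zero isotropic vector $a\in V(S_X)$ satisfies~\eqref{eq:four}.}
\end{array}
$$
Only finitely many vectors have to be tested for $\Per(X)$.

\begin{theorem}\label{thm:criterion}
Let $X$ be a supersingular $K3$ surface with Artin invariant $10$
in characteristic $p\ge5$, where $p\equiv2\bmod 3$.
Then $\Iso(X)$ and $\Per(X)$ are equivalent.
If they hold, then $X$ is unirational.
\end{theorem}

We call a supersingular $K3$ surface with $\sigma=10$ \emph{special} if $e_{20}\in ke_0$.
This means that all of Ogus's structure constants vanish.
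In each characteristic there is exactly one such surface up to
isomorphism~\cite{Ogus1, Ogus2, Jang}. We denote it by $X_p^{\rm sp}$.

\begin{theorem}\label{thm:special}
The condition $\Per(X_p^{\rm sp})$ is true.
Hence $X_p^{\rm sp}$ is unirational for every $p\ge 5$ with $p\equiv2\bmod3$.
\end{theorem}

\begin{corollary}\label{cor:moduli}
If $p\ge5$ and $p\equiv2\bmod3$, then the nine-dimensional period space for $\sigma=10$
contains a subvariety of dimension at least five that passes through the period of
$X_p^{\rm sp}$ and consists of periods of unirational surfaces.
\end{corollary}

We say that $Y$ has \emph{complex multiplication} if its rational transcendental
Hodge structure has dimension one over its field $E$ of Hodge endomorphisms.
For a prime $\ppp$ of good reduction, let $Y(\ppp)$ denote the geometric special fiber.
The main application is the following.

\begin{theorem}\label{thm:CM}
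Let $Y$ be a $K3$ surface with complex multiplication over a number field.
For all but finitely many primes $\ppp$, with residue characteristic $p$, the following hold.
\begin{itemize}
\item[(1)] If $Y(\ppp)$ is supersingular with Artin invariant $10$, then it is special.
\item[(2)] If $p\equiv2\bmod3$, then $Y(\ppp)$ is unirational if and only if it is supersingular.
\end{itemize}
\end{theorem}

Part (1) is close to Ito's computation of the Artin invariant~\cite{Ito},
and we include a short proof.
Unirationality itself comes in the end from Theorem~\ref{thm:Zou}.
What is new is the criterion for the required fibration to exist,
and the fact that the special surface satisfies it.
This fibration is not visible in characteristic zero:
$Y$ need not be elliptic, and $E$ need not contain $\sqrt{-3}$.
The proof uses the crystalline Torelli theorem of Ogus~\cite{Ogus2},
the twisted Fourier--Mukai theory of Bragg and Lieblich~\cite{BLtw, Bragg},
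and the discriminant forms of Nikulin~\cite{Nikulin}.
The relation between vanishing structure constants and symmetries of a period
is due to Ogus~\cite{Ogus1}; see also Jang~\cite{Jang}.

Section~\ref{sec:appl} deduces Theorems~\ref{thm:special} and~\ref{thm:CM}
from Theorem~\ref{thm:criterion}.
Section~\ref{sec:periods} reviews periods and computes the period of a Jacobian fibration.
Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:proof}.
The last section discusses the remaining cases.

\medskip
{\bf Conventions}

(1) An elliptic fibration is not assumed to have a section.

(2) We write $U$ for the hyperbolic plane, and $L(n)$ for the lattice $L$ with its form
multiplied by $n$. The lattices $A_2$ and $E_8$ are negative-definite.
A \emph{root} is a vector of square $-2$.

(3) An isometry $\rho$ is called \emph{Eisenstein} if $\rho^2+\rho+1=0$.

(4) The ring of Witt vectors of $k$ is denoted by $W$.

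\section{Arithmetic application}\label{sec:appl}

In this section we assume Theorem~\ref{thm:criterion}.
The period is totally isotropic, so~\eqref{eq:basis} and non-degeneracy give
\begin{equation}\label{eq:pairing}
\ang{e_i,e_j}=0\quad(|i-j|<\sigma),\qquad \ang{e_0,e_\sigma}\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Rescale $e_0$ so that $e_{20}=e_0$.
By~\eqref{eq:pairing}, we have $\ang{e_i,e_j}=0$ unless $i-j\equiv10\bmod20$.
The number $c:=\ang{e_0,e_{10}}$ satisfies $c^{p^{10}}=\ang{e_{10},e_{20}}=c$,
so $c\in\F_{p^{10}}^\times$.

Choose $n\in\F_{p^2}^\times$ with $n^p=-n$.
The norm map from $\F_{p^{20}}$ to $\F_{p^{10}}$ is surjective, so there is
$x\in\F_{p^{20}}$ with $c\,x^{1+p^{10}}=n$. The vector
$$
a:=\sum_{i=0}^{19}x^{p^i}e_i
$$
is non-zero and fixed by $\varphi$, so it belongs to $V(S_X)$.
It is isotropic, because
$$
\ang{a,a}=2\sum_{i=0}^{9}n^{p^i}=2n\sum_{i=0}^9(-1)^i=0 .
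$$
Put $b:=\ang{e_0,a}=c\,x^{p^{10}}$. With the normalized vector $e_0/b$, we obtain
$$
C_{10}=c/b^{1+p^{10}}=1/n,\qquad C_9=0,\qquad C_{11}=\dots=C_{17}=0 .
$$
Since $C_{10}+C_{10}^{\,p}=0$, all four equations~\eqref{eq:four} hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
Fix the vector $a$ constructed above.
The line $ke_9=\bigcap_{i=0}^9\varphi^i(K_X)$ varies algebraically with the period.
Hence the $p^9$-th powers of the equations~\eqref{eq:four} are given by regular functions
on the period space, which is smooth of dimension nine~\cite{Ogus1}.
These four functions vanish at the period of $X_p^{\rm sp}$.
Every component of their common zero locus has dimension at least five,
and Theorem~\ref{thm:criterion} applies to each of its points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
We may replace the number field by a finite extension.
Let $E$ act on $H^2(Y,\Q)$, acting by zero on $S_Y$.
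Hodge classes on $Y\times Y$ are absolute Hodge classes~\cite{DMOS}.
We may therefore assume that this action commutes with the Galois action on
$H^2_{\text{\rm\'et}}(\overline Y,\Q_p)$ for every $p$.

After discarding finitely many primes, we may assume the following.
The reduction at $\ppp$ is good.
The prime $p\ge5$ does not divide $\operatorname{disc}(S_Y)$, and is unramified in $E$
and in the ground field.
The ring $A:=\mathcal O_E\otimes\Z_p$ preserves $H^2_{\text{\rm\'et}}(\overline Y,\Z_p)$.

By Fontaine and Messing~\cite{FM}, the second crystalline cohomology of the reduction is the
Fontaine--Laffaille module of this Galois lattice.
The Fontaine--Laffaille functor is fully faithful for weights in $[0,p-2]$~\cite{FL}.
So $A$ acts faithfully on $H:=H^2_{\rm crys}(X/W)$, where $X:=Y(\ppp)$,
and commutes with Frobenius.
The unit of $A$ acts as a projector of rank $22-r=[E:\Q]$.

Suppose that $X$ is supersingular with $\sigma=10$.
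The degree $[E:\Q]$ is even, so~\eqref{eq:Shimada} gives $r=2$ and $[E:\Q]=20$.
The module $S_X\otimes\Z_p$ is the part of $H$ on which Frobenius acts as $p$~\cite{Ogus1},
so it is stable under $A$.
It is the direct sum of a faithful $A$-module of $\Z_p$-rank $20$
and a module of rank $2$ annihilated by $A$.
Since $A$ is a product of unramified discrete valuation rings of total rank $20$,
the first summand is free of rank one over $A$.
Thus each of the twenty non-zero homomorphisms $A\to k$ occurs exactly once in $S_X\otimes k$,
and the zero homomorphism occurs twice.

The map $S_X\otimes k\to H/pH$ is $A$-linear.
Hence $A$ preserves $K_X$ and the line $ke_0=\bigcap_{i=0}^9\varphi^{-i}(K_X)$.
Let $\chi$ be the character of $A$ on this line.
Then $A$ acts on $e_i$ by $\chi^{p^i}$.
The vectors $e_0,\dots,e_{19}$ are linearly independent.
So $\chi\ne0$, and $\chi,\chi^p,\dots,\chi^{p^{19}}$ are all the twenty non-zero characters.
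It follows that $\chi^{p^{20}}=\chi$, and therefore $e_{20}\in ke_0$. This proves (1).

Part (2) follows from (1) and Theorem~\ref{thm:special} when $\sigma=10$,
and from Theorem~\ref{thm:Zou} when $\sigma\le9$.
\end{proof}

\section{Periods and Jacobian fibrations}\label{sec:periods}

We use the following results for $p\ge5$.

\medskip
(I) (Ogus~\cite{Ogus1, Ogus2}.)
Let $X$ be a supersingular $K3$ surface.
An isometry of $S_X$ that preserves $K_X$ and the ample cone is induced by a unique
automorphism of $X$.
There is an isomorphism
$$
H^0(X,\Omega_X^2)\cong(K_X+\varphi K_X)/\varphi K_X
$$
compatible with automorphisms.

\medskip
(II) (Rudakov and Shafarevich~\cite{RS}, Nikulin~\cite[Theorem 1.14.2]{Nikulin}.)
An even lattice $\Lambda$ of signature $(1,21)$ with discriminant group $(\Z/p\Z)^{20}$
is unique up to isometry, and $O(\Lambda)\to O(V(\Lambda))$ is surjective.

\medskip
(III) (See~\cite[Chapters 2 and 8]{Huy}.)
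Up to sign, a primitive isotropic vector of $S_X$ can be made nef by reflections in roots.
It is then the fiber class of an elliptic fibration.
Reflections in roots act trivially on $V(S_X)$.

\medskip
(IV) (Bragg and Lieblich~\cite[Section 4]{BLtw}; see also~\cite{Bragg}.)
Let $X$ be supersingular, and put
$$
\widetilde S:=\Z\oplus S_X\oplus\Z\;\subset\;
\widetilde H:=W\oplus H^2_{\rm crys}(X/W)\oplus W,
$$
with the Mukai pairing.
Let $v\in\widetilde S$ be a primitive, isotropic and effective Mukai vector.
The moduli space $M$ of sheaves with Mukai vector $v$ that are stable for a generic
polarization is a supersingular $K3$ surface.
The twisted universal sheaf identifies $\widetilde S$ and $\widetilde H$ with their twisted
analogues on $M$, and sends $v$ to the class of a point, up to sign.
In particular, it induces compatible isometries
$$
(\widetilde S\cap v^\perp)/\Z v\cong S_M,\qquad
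(\widetilde H\cap v^\perp)/Wv\cong H^2_{\rm crys}(M/W).
$$

\medskip
From now on, $X$ is supersingular with $\sigma=10$.
For a non-zero isotropic $a\in V(S_X)$, we put $V_a:=a^\perp/\F_pa$.
Let $K_a\subset V_a\otimes k$ be the image of $K_X\cap(a^\perp\otimes k)$.

Let $f\in S_X$ be primitive and isotropic. Then $(f,S_X)=p\Z$.
Otherwise $U$ would be an orthogonal summand of $S_X$, with complement $L(p)$ for an
even unimodular definite lattice $L$ of rank $20$, and there is no such lattice.
So $f$ defines a non-zero isotropic vector $a\in V(S_X)$.
We choose $g\in S_X$ with $(f,g)=p$, and put
$$
N_f:=(S_X\cap f^\perp)/\Z f .
$$
We have $N_f^\vee=(S_X^\vee\cap f^\perp)/\Z(f/p)$.
Every element of $a^\perp$ has a representative orthogonal to $f$,
because a representative may be changed by a multiple of $pg$.
This gives a canonical isometry $V(N_f)=V_a$.

The next proposition is the form in which we need the description of Artin--Tate families
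given in~\cite{BLtw}.

\begin{proposition}\label{prop:Jac}
Let $f$ be the fiber class of an elliptic fibration on $X$.
Let $J\to\PP^1$ be the Jacobian fibration, with fiber class $F$ and zero section $O$.
Then $J$ is a supersingular $K3$ surface with Artin invariant $9$.
There is an isometry $S_J\cong(\Z F+\Z O)\oplus N_f$ under which $K_J$ corresponds to $K_a$.
\end{proposition}

\begin{proof}
Apply (IV) with $v=(0,f,p)$.
The surface $M$ is birational over $\PP^1$ to $\Pic^p$ of the generic fiber,
which $g$ identifies with $\Pic^0$. Hence $M\cong J$.

Multiplication by $\exp(-g)$ sends $v$ to $(0,f,0)$ and fixes $(0,0,1)$.
Put $H:=H^2_{\rm crys}(X/W)$ and $H_f:=(H\cap f^\perp)/Wf$.
Then (IV) gives compatible isometries
$$
S_J\cong U\oplus N_f,\qquad H^2_{\rm crys}(J/W)\cong(U\otimes W)\oplus H_f .
$$
For a general point $x\in X$, the restriction of the universal sheaf to $\{x\}\times J$
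is a sheaf of rank one on a fiber.
So $(0,0,1)\in U$ corresponds to $\pm F$.
Passing to $F^\perp/F$, we identify the orthogonal complements of $\Z F+\Z O$ in $S_J$ and in
$H^2_{\rm crys}(J/W)$ with $N_f$ and $H_f$.

By the definition of the period,
$$
\varphi K_X=pH/p(S_X\otimes W),\qquad \varphi K_J=pH_f/p(N_f\otimes W).
$$
For $h\in H$, the class of $ph$ is orthogonal to $a$ if and only if $(h,f)\in pW$.
In that case we can arrange $(h,f)=0$ by subtracting a $W$-multiple of $g$ from $h$,
and this does not change the class.
Hence $\varphi K_J$ is the image of $\varphi K_X\cap(a^\perp\otimes k)$, which is $\varphi K_a$.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}

Throughout this section, $p\ge5$ and $p\equiv2\bmod3$.

\begin{lemma}\label{lem:linear}
Let $a\in V(S_X)$ be non-zero and isotropic. The following are equivalent.
\begin{itemize}
\item[(i)] The vector $a$ satisfies~\eqref{eq:four}.
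\item[(ii)] Some Eisenstein isometry of $V_a$ preserves $K_a$.
\item[(iii)] Some isometry of $V_a$ of order $3$ preserves $K_a$.
\end{itemize}
\end{lemma}

\begin{proof}
With the normalization $\ang{e_0,a}=1$, we have $\ang{e_i,a}=1$ for all $i$.
Let $u_i\in V_a\otimes k$ be the class of $e_{i+1}-e_i$.
Then $\varphi(u_i)=u_{i+1}$, the space $K_a$ is spanned by $u_0,\dots,u_8$, and
\begin{equation}\label{eq:u}
\ang{u_0,u_j}=C_j+C_j^{\,p}-C_{j+1}-C_{j-1}^{\,p}.
\end{equation}
By~\eqref{eq:pairing}, this is zero for $0\le j\le8$, and equals $-C_{10}\ne0$ for $j=9$.
So the Gram matrix of $u_0,\dots,u_{17}$ has two zero diagonal blocks of size $9$,
and its off-diagonal blocks are triangular and invertible.
Hence these vectors form a basis of $V_a\otimes k$.

Assume (i). By~\eqref{eq:u}, the subspace $P$ spanned by $u_0,u_2,\dots,u_{16}$ is maximal
totally isotropic, and $V_a\otimes k=P\oplus\varphi P$.
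The subspace $P\cap\varphi^2P$ contains $u_2,\dots,u_{16}$,
so it has codimension at most one in $P$.
The map $\varphi$ permutes the two families of maximal totally isotropic subspaces.
Thus $P$ and $\varphi^2P$ belong to the same family, and this codimension is even.
Therefore $\varphi^2P=P$.

Let $\zeta\in k$ be a primitive cube root of unity.
Define $\bar\rho$ to be $\zeta$ on $P$ and $\zeta^{-1}$ on $\varphi P$.
This is an Eisenstein isometry, and it preserves $K_a$ because each $u_i$ is an eigenvector.
Since $\zeta^p=\zeta^{-1}$, it commutes with $\varphi$, so it is defined over $\F_p$.
This proves (ii). Clearly (ii) implies (iii).

Assume (iii). The isometry preserves $ku_0=\bigcap_{i=0}^8\varphi^{-i}(K_a)$.
Let $\zeta$ be its eigenvalue on this line, so that its eigenvalue on $u_i$ is $\zeta^{p^i}$.
The $u_i$ span $V_a\otimes k$, so $\zeta$ has order $3$.
For even $j$ we get $\ang{u_0,u_j}=\zeta^2\ang{u_0,u_j}$, and hence $\ang{u_0,u_j}=0$.
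By~\eqref{eq:u}, (i) holds.
\end{proof}

The next step is to lift this symmetry from $V_a$ to a definite lattice.
For that, the fibration must be chosen suitably among those whose fiber class reduces to $\pm a$.

\begin{lemma}\label{lem:lattice}
There is an even negative-definite lattice $N$ of rank $20$ with discriminant group
$(\Z/p\Z)^{18}$ that has an Eisenstein isometry.
\end{lemma}

\begin{proof}
Let $d\in A_2^\vee$ be a vector of square $-2/3$.
The vector $(d,d)$ lies in the dual of $A_2\oplus A_2(p)$ and has order $3$ modulo this lattice.
Its square is $-2(1+p)/3\in2\Z$.
Adjoining it, we obtain an even overlattice $N_0$ with discriminant group $(\Z/p\Z)^2$.
A rotation of $A_2$ of order $3$ acts trivially on $A_2^\vee/A_2$.
Its diagonal action therefore extends to an Eisenstein isometry of $N_0$.

The tenth power of a Coxeter element is an Eisenstein isometry of $E_8$.
So we can take $N:=N_0\oplus E_8(p)\oplus E_8(p)$.
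\end{proof}

\begin{proposition}\label{prop:lift}
Let $a\in V(S_X)$ be non-zero and isotropic, and let $\bar\rho$ be an Eisenstein isometry of $V_a$.
Then $X$ has an elliptic fibration whose fiber class $f$ reduces to $\pm a$,
such that $\bar\rho$ is induced by an Eisenstein isometry of $N_f$.
\end{proposition}

\begin{proof}
A non-degenerate quadratic space over $\F_p$ with an Eisenstein isometry $\bar\rho$
is a vector space over $\F_p[\bar\rho]\cong\F_{p^2}$.
The adjoint of $\bar\rho$ is $\bar\rho^{-1}=\bar\rho^{\,p}$,
so the form is the trace of a Hermitian form.
Non-degenerate Hermitian forms over $\F_{p^2}$ are classified by their dimension.
Hence, for $N$ as in Lemma~\ref{lem:lattice}, there is an isometry $V(N)\to V_a$
that intertwines the two Eisenstein isometries.

Put $\Lambda:=U(p)\oplus N$, and let $f_0\in U(p)$ be primitive and isotropic.
The space $V(\Lambda)$ is the orthogonal sum of $V(N)$ and a hyperbolic plane containing the
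class of $f_0$.
The space $V(S_X)$ is the orthogonal sum of a copy of $V_a$ and a hyperbolic plane containing $a$.
So our isometry extends to an isometry $V(\Lambda)\to V(S_X)$ that sends the class of $f_0$ to $a$.

By (II), this isometry is induced by an isometry $\Lambda\to S_X$.
By (III), after composing with reflections in roots and possibly with $-1$,
the image $f$ of $f_0$ is the fiber class of an elliptic fibration.
Transport the Eisenstein isometry of $N$ to $N_f$.
It induces $\bar\rho$ on $V_a$, because the reflections act trivially on $V(S_X)$
and $-1$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume $\Per(X)$.
By Lemma~\ref{lem:linear} and Propositions~\ref{prop:lift} and~\ref{prop:Jac},
the surface $X$ has an elliptic fibration whose Jacobian $J$ satisfies
$$
S_J=(\Z F+\Z O)\oplus N_f,
$$
where $N_f$ has an Eisenstein isometry $\rho$ preserving $K_J$.

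Let $R\subset N_f$ be the sublattice generated by the roots, and let $s$ be its rank.
The form on $N_f/pN_f$ has rank $2$.
A root lattice of rank at least $3$ contains one of $A_3$, $A_2\oplus A_1$ and $A_1^{\oplus3}$,
and their discriminants are prime to $p$.
Hence $s\le2$.

The fiber components disjoint from $O$ form a fundamental system of roots $\Delta$ of $R$.
Choose $w$ in the Weyl group of $R$ such that $w\rho(\Delta)=\Delta$.
The isometry $(w\rho)^3$ belongs to the Weyl group and preserves $\Delta$, so it is the identity.
Put $\gamma:=\mathrm{id}\oplus w\rho\in O(S_J)$.
It acts on $V(S_J)$ as $\rho$ does. So it has order $3$ and preserves $K_J$.

Let $\delta\in R\otimes\Q$ be the vector with $(\delta,\theta)=1$ for all $\theta\in\Delta$.
The class $O+3F$ is nef and big, and the curves orthogonal to it are exactly those of $\Delta$.
Hence $O+3F+\varepsilon\delta$ is ample for small $\varepsilon>0$, and it is fixed by $\gamma$.
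By (I), $\gamma$ is induced by an automorphism $\tau$ of $J$ of order $3$.

The trace of $\gamma$ on $R$ is at most $s$.
On the orthogonal complement of $R$ in $N_f$, it agrees with $\rho$ and has trace $-(20-s)/2$.
The order of $\tau$ is prime to $p$, so the fixed locus $J^\tau$ is smooth.
The Lefschetz formula~\cite[Theorem 3.2]{DL} gives for its Euler number
$$
e(J^\tau)=2+\operatorname{tr}(\gamma)\le 4+s-\frac{20-s}{2}\le-3 .
$$
So $J^\tau$ contains a smooth curve of genus at least $2$.
This curve is not contained in a fiber, and hence $\tau$ acts trivially on the base $\PP^1$.
The automorphism $\tau$ also preserves the curve $O$, since it fixes its class.
Thus the generic fiber of $J$ is an elliptic curve with an automorphism of order $3$,
and its $j$-invariant is $0$. This proves $\Iso(X)$.

Conversely, assume $\Iso(X)$, and let $a$ be the reduction of the fiber class.
The Jacobian $J$ has an equation $y^2=x^3+h(t)$.
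The automorphism $x\mapsto\zeta x$ of order $3$ acts non-trivially on $H^0(J,\Omega_J^2)$.
By (I), it induces an isometry of $V(S_J)$ of order $3$, and this isometry preserves $K_J$.
Proposition~\ref{prop:Jac} and Lemma~\ref{lem:linear} show that $a$ satisfies~\eqref{eq:four}.

Finally, an elliptic curve with $j=0$ is supersingular when $p\equiv2\bmod3$.
So $\Iso(X)$ implies that $X$ is unirational, by Theorem~\ref{thm:Zou}.
\end{proof}

\section{Concluding remarks}

\subsection{Further primes}
By Theorem~\ref{thm:CM}\,(1), the conclusion of Theorem~\ref{thm:CM}\,(2) extends to every
set of primes $p$ for which $X_p^{\rm sp}$ is known to be unirational.
A classical Fermat quotient supplies some primes $p\equiv1\bmod3$.
This kind of example is not new; compare~\cite{Jang} and~\cite[Example 5.9]{Zou}.

Let $p\ge7$ be a primitive root modulo $25$.
Let $X$ be the smooth sextic double plane with affine equation
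$$
w^2=1+y^5+yz^5 .
$$
The substitution $(w,y,z)=(t^{25},u^{10},v^{10}u^{-2})$ shows that $X$ is dominated by the
Fermat surface of degree $50$.
That surface is unirational, because $p^{10}\equiv-1\bmod50$~\cite{SK}.

For a primitive $25$-th root of unity $\xi$, the automorphism $(y,z)\mapsto(\xi^{-5}y,\xi z)$
multiplies the $2$-form by $\eta:=\xi^{-4}$.
By (I), it multiplies $e_i$ by $\eta^{p^i}$.
These eigenvalues are distinct for $0\le i\le 19$, and $\eta^{p^{20}}=\eta$.
Hence $\sigma=10$ and $X$ is special.

So Theorem~\ref{thm:CM}\,(2) holds whenever $p\equiv2\bmod3$ or $p$ is a primitive root
modulo $25$. These primes have density $7/10$.

\subsection{The remaining cases}
If $p\equiv1\bmod3$, no surface with $\sigma=10$ has an elliptic fibration with supersingular
generic fiber~\cite{Zou}.
We do not know whether $X_p^{\rm sp}$ is unirational for all such $p$.

A fibration as in Theorem~\ref{thm:criterion} has a purely inseparable multisection,
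namely the inverse image of the zero section under the map $X\dashrightarrow J$ given by
multiplication by $p$.
By Bragg and Lieblich~\cite{BLpts}, no elliptic fibration on a very general supersingular
$K3$ surface has such a multisection.
The general case of the conjecture therefore needs a different construction.

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, Supersingular $K3$ surfaces,
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 543--567.

\bibitem{Bragg} D.~Bragg, Derived equivalences of twisted supersingular $K3$ surfaces,
Adv. Math. 377 (2021).

\bibitem{BLtw} D.~Bragg and M.~Lieblich, Twistor spaces for supersingular $K3$ surfaces,
arXiv:1804.07282.

\bibitem{BLpts} D.~Bragg and M.~Lieblich, Perfect points on genus one curves and consequences
for supersingular $K3$ surfaces, arXiv:1904.04803.

\bibitem{DL} P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields,
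Ann. of Math. (2) 103 (1976), 103--161.

\bibitem{DMOS} P.~Deligne, J.~S. Milne, A.~Ogus and K.-y. Shih,
Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

\bibitem{FL} J.-M. Fontaine and G.~Laffaille, Construction de repr\'esentations $p$-adiques,
Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 547--608.

\bibitem{FM} J.-M. Fontaine and W.~Messing, $p$-adic periods and $p$-adic \'etale cohomology,
Contemp. Math. 67 (1987), 179--207.

\bibitem{Huy} D.~Huybrechts, Lectures on $K3$ surfaces, Cambridge University Press, 2016.

\bibitem{Ito} K.~Ito, On the supersingular reduction of $K3$ surfaces with complex multiplication,
Int. Math. Res. Not. (2020).

\bibitem{Jang} J.~Jang, The non-symplectic index of supersingular $K3$ surfaces,
Taiwanese J. Math. 23 (2019).

\bibitem{Nikulin} V.~V. Nikulin, Integer symmetric bilinear forms and some of their geometric
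applications, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 111--177.

\bibitem{Ogus1} A.~Ogus, Supersingular $K3$ crystals, Ast\'erisque 64 (1979), 3--86.

\bibitem{Ogus2} A.~Ogus, A crystalline Torelli theorem for supersingular $K3$ surfaces,
Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 361--394.

\bibitem{RS} A.~N. Rudakov and I.~R. Shafarevich, Surfaces of type $K3$ over fields of finite
characteristic, Current problems in mathematics 18 (1981), 115--207.

\bibitem{Shimada} I.~Shimada, On normal $K3$ surfaces, arXiv:math/0607450.

\bibitem{Shioda} T.~Shioda, An example of unirational surfaces in characteristic $p$,
Math. Ann. 211 (1974), 233--236.

\bibitem{SK} T.~Shioda and T.~Katsura, On Fermat varieties, T\^ohoku Math. J. 31 (1979), 97--115.

\bibitem{Taelman} L.~Taelman, $K3$ surfaces over finite fields with given $L$-function,
Algebra Number Theory 10 (2016), 1133--1146.

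\bibitem{Zou} H.~Zou, Rational multisections and unirationality of supersingular $K3$ surfaces,
arXiv:2611.26115.

\end{thebibliography}

\end{document}
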